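\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[The sub-Riemannian Gromoll-Meyer sphere]
{The co-dimension $3$ sub-Riemannian structure on the Gromoll-Meyer
exotic sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-holonomic sub-bundle, principal bundle, horizontal subspace,
exotic sphere}
\subjclass[2010]{53C17, 57S25}

\begin{abstract}
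The bi-invariant metric of $\Sp(2)$ determines a sub-bundle of co-dimension
$3$ in the tangent bundle of the Gromoll-Meyer exotic $7$ sphere. Bauer,
Furutani and Iwasaki proved that it is completely non-holonomic of step $2$.
We give a short and elementary proof of their theorem. A rotation brings each
point of $\Sp(2)$ into a normal form with one parameter, and the theorem is
then read off from six values of a two form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a geometric structure on the standard sphere, one may ask whether it has
a counterpart on an exotic sphere. The subject of this paper is such a
counterpart of the sub-Riemannian structure which the Hopf bundle defines on
$S^7$.

Let $\mathcal{H}$ be a sub-bundle of the tangent bundle of a manifold $M$. For
$q\in M$ we put
\[
\mathcal{H}^{(2)}_q:=\mathcal{H}_q+\operatorname{span}
\bigl\{\,[X,Y]_q~\big|~X,Y\text{ local sections of }\mathcal{H}\,\bigr\}.
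\]
A proper sub-bundle is {\it completely non-holonomic of step $2$} if
$\mathcal{H}^{(2)}_q=T_q(M)$ for all $q$. Any inner product on $\mathcal{H}$
then makes $M$ a sub-Riemannian manifold. Points in the same component can be
joined by horizontal curves \cite{Ch}, and the sub-Laplacians are hypoelliptic
\cite{Ho}. We refer to \cite{Mo} for the general theory.

On $S^7$ the horizontal sub-bundle of the Hopf bundle $S^7\to S^4$ is an
example of co-dimension $3$ (see \cite{MM}). The exotic sphere $\Sigma^7_{GM}$
of Gromoll and Meyer \cite{GM} is a quotient of $\Sp(2)$ which also fibers
over $S^4$. Bauer, Furutani and Iwasaki \cite{BFI} proved that the orthogonal
complement $\mathcal{H}^{\Sigma}$ of the fibers is again of step $2$. They
distinguish four types of points, split one type further, and select a basis
of ten matrices of $\mathfrak{sp}(2)$ in each case.

Recently Disney \cite{Di} used an $h$-principle to show that every spin
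$7$-manifold carries some sub-bundle of rank $4$ and step $2$. He also gave a
short explicit construction on $\Sigma^7_{GM}$ \cite[Lemma 8.1]{Di}. That
sub-bundle is not transverse to the fibers, so it differs from
$\mathcal{H}^{\Sigma}$, while the $h$-principle yields only
$C^0$-approximations of $\mathcal{H}^{\Sigma}$. For $\mathcal{H}^{\Sigma}$
itself the proof in \cite{BFI} is the only earlier one known to us.

Here we prove the theorem of \cite{BFI} by one small calculation which covers
all points. Two observations make this possible. First, it suffices to show
that the horizontal vector fields on $\Sp(2)$ and their brackets produce the
directions of left multiplication by unit quaternions. This statement does not
involve the fibers of $\Sp(2)\to\Sigma^7_{GM}$, and no basis of
$\mathfrak{sp}(2)$ is needed for it. Second, the statement is invariant under
real rotations, so we may assume that the two entries in the first column of
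the point have equal length.

The tools are known. The rotational symmetry goes back to \cite{GM} (see also
\cite{DP}), and frames adapted to it are used for curvature calculations in
\cite{PW}. Brackets are found by differentiating one forms, as in
\cite[\S 5.1]{BFI}, which follows \cite{GM}. Our four horizontal vectors are
those of \cite[\S 5.2]{BFI} when the parameter $v$ there has length one.

In \S 2 we state two standard facts on brackets. In \S 3 we treat the standard
spheres, which supplies a formula needed later. The sub-bundle
$\mathcal{H}^{\Sigma}$ is defined in \S 4, and the main theorem is proved in
\S 5.

\section{Principal bundles and brackets of horizontal vector fields}

\subsection{First step : Passing to the base space}

Let a compact Lie group $G$ act freely and isometrically on a Riemannian
manifold $P$, and let $K\subset G$ be a closed subgroup. We write
$V^K\subset V^G$ for the sub-bundles tangent to the orbits and
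$\pi:P\to P/K$ for the projection. The sub-bundle $H:=(V^G)^{\perp}$ is
$K$-invariant and meets $V^K=\ker d\pi$ trivially. Hence
$\mathcal{H}:=d\pi(H)$ is a sub-bundle of $T(P/K)$ of the same rank as $H$.

\begin{lem}\label{descent}
For all $p\in P$ we have
$d\pi\bigl(H^{(2)}_p\bigr)=\mathcal{H}^{(2)}_{\pi(p)}$.
\end{lem}

\begin{proof}
A local frame $X_m$ of $\mathcal{H}$ lifts to a local frame $\widetilde{X}_m$
of $H$, and $d\pi[\widetilde{X}_m,\widetilde{X}_n]=[X_m,X_n]$. By the Leibniz
rule, $H^{(2)}$ and $\mathcal{H}^{(2)}$ are spanned by these frames and their
brackets.
\end{proof}

\subsection{Second step : Brackets from a one form}

\begin{lem}\label{cartan}
Let a sub-bundle $H\subset T(P)$ be the kernel of a vector valued one form
$\theta$, and put
\[
W_p:=\operatorname{span}\bigl\{\,d\theta(U,U')~\big|~U,U'\in H_p\,\bigr\}.
\]
Then $H^{(2)}_p=\{\,U\in T_p(P)~|~\theta(U)\in W_p\,\}$.
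\end{lem}

\begin{proof}
Sections $X,Y$ of $H$ satisfy $\theta([X,Y])=-d\theta(X,Y)$. So $\theta$ maps
$H^{(2)}_p$ onto $W_p$. Moreover, $H^{(2)}_p$ contains $\ker\theta_p$.
\end{proof}

\section{The co-dimension $3$ sub-bundle on the standard spheres}

Let $\HH$ denote the quaternions, with inner product
$\langle a,b\rangle=\re(a\overline{b})$, and let
$\mathbb{C}=\mathbb{R}+\mathbb{R}\qi\subset\HH$. On $\im\HH$ we use the cross
product $a\times b=\frac12(ab-ba)$. A star denotes the conjugate transpose of
a matrix or a column.

On the sphere $S^{4n+3}$ of unit columns $\xi\in\HH^{n+1}$, $n\geq 1$,
consider the $\im\HH$-valued one form
\[
\psi:=\tfrac12\,\xi^*d\xi .
\]
Its kernel $\mathcal{H}^S_{\xi}=\{\zeta~|~\xi^*\zeta=0\}$ is the horizontal
space of the Hopf bundle, and
$d\psi(\zeta,\zeta')=\frac12(\zeta^*\zeta'-\zeta'^*\zeta)=\im(\zeta^*\zeta')$.
For a unit column $\eta$ with $\xi^*\eta=0$ this gives
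\begin{equation}\label{dpsi}
d\psi(\eta h,\eta h')=\im(\overline{h}h'),\qquad h,h'\in\HH .
\end{equation}
The right hand side takes all values in $\im\HH$. So Lemma \ref{cartan} yields
the well-known fact that $\mathcal{H}^S$ is completely non-holonomic of step
$2$ (cf.\ \cite{MM} and \cite[\S 3]{BFI}).

\section{The co-dimension $3$ sub-bundle on the Gromoll-Meyer exotic $7$ sphere}

Let $P=\Sp(2)$ be the group of quaternionic $2\times2$ matrices $p$ with
$pp^*=Id$, equipped with the bi-invariant metric $(U,U')=\re\Tr(UU'^*)$. The
group $G=\Sp(1)\times\Sp(1)$ acts isometrically by
\[
E_{(\lambda,\mu)}(p)=\lambda\,p
\begin{pmatrix}\overline{\mu}&0\\0&1\end{pmatrix}.
\]
This action is free: if $E_{(\lambda,\mu)}(p)=p$, the second column gives
$\lambda=1$ and then the first gives $\mu=1$. The {\it Gromoll-Meyer sphere}
\cite{GM} is the quotient by the diagonal subgroup
$\Delta=\{(\lambda,\lambda)\}$,
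\[
\pi:\Sp(2)\longrightarrow\Sigma^7_{GM}:=\Sp(2)/\Delta .
\]
With $b^+:=\operatorname{diag}(b,0)$ the tangent spaces to the orbits are
\begin{equation}\label{vertical}
V^G_p=\{\,ap-pb^+~|~a,b\in\im\HH\,\},\qquad
V^{\Delta}_p=\{\,bp-pb^+~|~b\in\im\HH\,\}.
\end{equation}
As in \S 2.1 we put $H:=(V^G)^{\perp}$ and $\mathcal{H}^{\Sigma}:=d\pi(H)$.
Both have rank $10-6=4$.

\begin{thm}[{\cite[Theorem 4.1]{BFI}}]\label{main}
The sub-bundle $\mathcal{H}^{\Sigma}\subset T(\Sigma^7_{GM})$ has co-dimension
$3$ and is completely non-holonomic of step $2$.
\end{thm}

\section{Proof of the main Theorem}

We will deduce the theorem from the following statement on $\Sp(2)$.

\begin{prop}\label{key}
For all $p\in\Sp(2)$ and $a\in\im\HH$ we have $ap\in H^{(2)}_p$.
\end{prop}

Below, $\xi$ denotes the first column of $p$, and tangent vectors at $p$ are
written as $up$ with $u=-u^*\in\mathfrak{sp}(2)$.

\subsection{A normal form}

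\begin{lem}\label{normal}
It suffices to prove Proposition \ref{key} at the points where
\begin{equation}\label{xi}
\xi=\frac{1}{\sqrt2}\begin{pmatrix}\sigma\\ \overline{\sigma}\end{pmatrix},
\qquad \sigma\in\mathbb{C},\quad|\sigma|=1 .
\end{equation}
\end{lem}

\begin{proof}
Left multiplication by a real rotation matrix is an isometry which commutes
with the action of $G$. Therefore it preserves $H$ and the sub-bundle
$\{ap~|~a\in\im\HH\}$. The maps $E_{(\lambda,\mu)}$ also preserve both. So we
may move $p$ by maps of either kind.

Let $x,w$ be the entries of $\xi$. A rotation through a right angle changes
the sign of $|x|-|w|$, so after a suitable rotation $|x|=|w|=1/\sqrt2$. Choose
$\lambda$ such that the unit quaternion $\lambda xw^{-1}\overline{\lambda}$
lies in $\mathbb{C}$, and write it as $\sigma^2$ with $\sigma\in\mathbb{C}$.
Choose $\mu$ with $\lambda w\overline{\mu}=\overline{\sigma}/\sqrt2$. Then
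$\lambda x\overline{\mu}=\sigma^2\lambda w\overline{\mu}=\sigma/\sqrt2$.
\end{proof}

\subsection{A one form defining the sub-bundle}

Since $(up,ap)=\langle\Tr u,a\rangle$ and
$(up,pb^+)=\langle\xi^*u\xi,b\rangle$, we obtain from (\ref{vertical})
\begin{equation}\label{horizontal}
H_p=\{\,up~|~\Tr u=0,\ \xi^*u\xi=0\,\}.
\end{equation}
Thus $H$ is the kernel of the $(\im\HH\times\im\HH)$-valued one form
\[
\theta=(\varphi,\psi):=
\bigl(\tfrac14\Tr(dp\,p^*),\ \tfrac12\,\xi^*d\xi\bigr).
\]
Here $\psi$ is the form of \S 3, pulled back by $p\mapsto\xi$, and
$d\xi(up)=u\xi$. For the first component we have
$d\varphi(U,U')=\frac14\Tr(U'U^*-UU'^*)$, that is,
$d\varphi(up,u'p)=\frac14\Tr(uu'-u'u)$. A trace free $u\in\mathfrak{sp}(2)$
has the form
\[
u=\begin{pmatrix}\alpha&\beta+t\\ \beta-t&-\alpha\end{pmatrix},
\qquad\alpha,\beta\in\im\HH,\quad t\in\mathbb{R}.
\]
For two such matrices $\Tr(uu')=2(\alpha\alpha'+\beta\beta'-tt')$, and so
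\begin{equation}\label{dphi}
d\varphi(up,u'p)=\alpha\times\alpha'+\beta\times\beta' .
\end{equation}

\subsection{The six brackets}

\begin{proof}[Proof of Proposition \ref{key}]
Assume (\ref{xi}) and write $\sigma^2=c+s\qi$, where $c^2+s^2=1$. Consider the
trace free elements
\[
u_0=\begin{pmatrix}0&\sigma^2\\-\overline{\sigma}^2&0\end{pmatrix},\quad
u_1=\begin{pmatrix}\qi&0\\0&-\qi\end{pmatrix},\quad
u_2=\begin{pmatrix}\qj&s\qk\\ s\qk&-\qj\end{pmatrix},\quad
u_3=\begin{pmatrix}\qk&-s\qj\\-s\qj&-\qk\end{pmatrix}
\]
of $\mathfrak{sp}(2)$, and the unit column
$\eta:=\frac{1}{\sqrt2}\binom{\sigma}{-\overline{\sigma}}$, which satisfies
$\xi^*\eta=0$. Then
\begin{equation}\label{uxi}
u_0\xi=\eta,\qquad u_1\xi=\eta\,\qi,\qquad
u_2\xi=\eta\,c\qj,\qquad u_3\xi=\eta\,c\qk .
\end{equation}
For the last two equations, move $\qj$ and $\qk$ to the right, which
conjugates $\sigma$, and use $\overline{\sigma}+s\qi\sigma=c\sigma$ and its
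conjugate. By (\ref{horizontal}) the four vectors $u_mp$ lie in $H_p$. They
are linearly independent, so they form a basis.

Put $\Omega_{mn}:=d\theta(u_mp,u_np)$. The pairs $(\alpha,\beta)$ of
$u_0,\dots,u_3$ are $(0,s\qi)$, $(\qi,0)$, $(\qj,s\qk)$ and $(\qk,-s\qj)$. We
read off the first component of $\Omega_{mn}$ from (\ref{dphi}), and the
second from (\ref{uxi}) and (\ref{dpsi}):
\begin{align*}
\Omega_{01}&=(0,\ \qi), & \Omega_{23}&=\bigl((1+s^2)\qi,\ -c^2\qi\bigr),\\
\Omega_{02}&=(-s^2\qj,\ c\qj), & \Omega_{31}&=(\qj,\ -c\qj),\\
\Omega_{03}&=(-s^2\qk,\ c\qk), & \Omega_{12}&=(\qk,\ -c\qk).
\end{align*}
By the first row, the span $W_p$ of these vectors contains $(\qi,0)$ and
$(0,\qi)$. It contains $(\qj,0)$, which equals
$c^{-2}(\Omega_{02}+\Omega_{31})$ if $c\neq0$ and $\Omega_{31}$ if $c=0$.
Hence it also contains $(0,c\qj)=(\qj,0)-\Omega_{31}$. The third row is the
second with $\qk$ in place of $\qj$. Therefore
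\begin{equation}\label{W}
W_p=\im\HH\times\operatorname{span}\{\qi,\,c\qj,\,c\qk\}.
\end{equation}
On the other hand,
\[
2\psi(ap)=\xi^*a\xi
=\tfrac12(\overline{\sigma}a\sigma+\sigma a\overline{\sigma})
\]
equals $\qi$, $c\qj$, $c\qk$ for $a=\qi$, $\qj$, $\qk$, respectively. So
$\theta(ap)\in W_p$ for all $a\in\im\HH$, and Lemma \ref{cartan} gives
$ap\in H^{(2)}_p$.
\end{proof}

\subsection{End of the proof}

Let $p\in\Sp(2)$ be arbitrary. By (\ref{vertical}) and Proposition \ref{key},
every vector of $V^G_p$ can be written as
\[
ap-pb^+=(a-b)p+(bp-pb^+)\in H^{(2)}_p+V^{\Delta}_p .
\]
Since $T_p(\Sp(2))=H_p\oplus V^G_p$, it follows that
$T_p(\Sp(2))=H^{(2)}_p+V^{\Delta}_p$. We apply $d\pi$ and obtain from Lemma
\ref{descent}
\[
T_{\pi(p)}(\Sigma^7_{GM})=(\mathcal{H}^{\Sigma})^{(2)}_{\pi(p)} .
\]
As $\mathcal{H}^{\Sigma}$ has rank $4$, Theorem \ref{main} is proved. \qed

\begin{rem}
By (\ref{W}) the space $H^{(2)}_p$ has dimension $10$ if $c\neq0$ and
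dimension $8$ if $c=0$. So, unlike the sub-bundle used in
\cite[Lemma 8.1]{Di}, $H$ is not of step $2$ on all of $\Sp(2)$. The two
missing directions disappear only in the quotient by $\Delta$. In the normal
form, $c=0$ means $(xw^{-1})^2=-1$, which is the exceptional Case (I-b) of
\cite{BFI}.
\end{rem}

\end{document}
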